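# A short proof that surjective arboreal Galois representations exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets proved that for every even $d\ge 20$, infinitely many polynomials of degree $d$ over $\mathbb Q$ have surjective arboreal Galois representation. We give a short proof valid for every even $d\ge2$: the polynomial $\frac p2x(x+1)^{d-1}-1$ works for every prime $p\equiv5\pmod 8$ not dividing $d$. A variant gives monic examples. A brief supplement recovers Odoni's conjecture in all degrees over all number fields.

## 1. Introduction

Let $K$ be a number field, let $f\in K[x]$ have degree $d\ge2$, and let $t\in K$. Write $f^n$ for the $n$th iterate of $f$. If every $f^n-t$ is separable, the sets $f^{-n}(t)$ form the levels of a rooted $d$-ary tree $T$, in which the parent of $\beta$ is $f(\beta)$. We call $(f,t)$ *surjective over $K$* if this holds and the representation $\operatorname{Gal}(\overline K/K)\to\operatorname{Aut}(T)$ is onto.

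### Known results

Odoni [O1] conjectured that in every degree there is a monic $f$ with $(f,0)$ surjective. Over $\mathbb Q$, he settled $d=2$ [O2], Stoll [St] gave infinitely many quadratic examples, and Looper [L] settled all prime degrees. The main theorem of Kadets [K] is the following.

> For every even $d\ge20$ there are infinitely many $f\in\mathbb Q[x]$ of degree $d$ such that $(f,0)$ is surjective over $\mathbb Q$.

Independently, Benedetto and Juul [BJ] proved the conjecture over every number field $K$ for even $d$, and for odd $d$ unless $d$ and $d-2$ are both squares in $K$. Specter [Sp] proved it in all degrees over all number fields. Odoni stated it for Hilbertian fields of characteristic zero, where it is false [DK].

### The result

**Theorem 1.** *Let $d\ge2$ be even, and let $p\equiv5\pmod8$ be a prime not dividing $d$.*

**(a)** *The pair $(f,0)$ is surjective over $\mathbb Q$ for*
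$$f(x)=\tfrac p2\,x(x+1)^{d-1}-1.$$

**(b)** *Suppose also that $p\equiv1\pmod{d-1}$. Let $N$ be the product of the distinct primes dividing $2(d-1)$, and put $A=p/N$. Then $(f,0)$ is surjective over $\mathbb Q$ for the monic polynomial*
$$f(x)=x(x+A)^{d-1}-A.$$

By Dirichlet's theorem, each part applies to infinitely many $p$. So part (a), proved in Section 2, already gives Kadets's theorem. His examples are monic, and part (b), proved in Section 3, gives this refinement too. Section 4 treats odd degrees and number fields, and is not needed for Theorem 1.

### What is new

The existence statements are known. What is new is the proof, together with the explicit examples.

In composite degree, one must show that a transposition of two siblings in the tree yields all such transpositions. The proofs in [K], [BJ] and [Sp] do this in two stages. They climb a tower of increasingly ramified local fields, and then apply a Jordan-type criterion for recognizing $S_d$ or $A_d$. Kadets also uses primes in short intervals and a linear disjointness criterion. Specter uses Bertrand's postulate and, in some degrees, Hilbert irreducibility.

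Our proof of Theorem 1 uses none of these. It rests on three observations.

1. **One branch of the tree stays inside $\mathbb Q_2$.** The siblings of each vertex on this branch are the roots of an Eisenstein polynomial over $\mathbb Q_2$. This gives transitivity on pairs of siblings at once.
2. **The same prime controls the critical orbit.** The factor $\frac12$ makes every denominator in that orbit twice a square. One Legendre symbol then produces a transposition at every level, with no size estimates, recursions for numerators, or discriminant formulas.
3. **In the monic case, the primes dividing $d-1$ replace the prime $2$ in the first observation.** For this family, Specter noted that a prime not dividing $d-1$ and occurring once in the denominator of $A$ is unramified at the first level. This is why he needed Hilbert irreducibility there.

Several ideas are borrowed. The shape of the polynomials comes from [O2], [L] and [Sp], and the use of a strictly preperiodic base point goes back to [O2] and [J]. Lemmas 1 and 2 are streamlined forms of steps in [L], [Sp] and [BJ], which also use quadratic nonresidues to find primes of odd multiplicity. Conjugating a single transposition is as in [Sp]. Local criteria for double transitivity of one trinomial appear in [CMS] and [L, §4]. No result from these papers is assumed.

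## 2. Proof of Theorem 1(a)

For each prime $r$, fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_r$, and let $v_r$ be the valuation with $v_r(r)=1$. Recall that the denominator of $v_r(x)$ divides $[\mathbb Q_r(x):\mathbb Q_r]$, and that inertia moves $x$ if $v_r(x)\notin\mathbb Z$.

We work with the tree $T$ of preimages of $1$ under
$$g(x)=c\,x^m(x-1)^{d-m},\qquad c\in\mathbb Q^\times,\quad 0<m<d.$$
**For Theorem 1(a), take $m=d-1$ and $c=p/2$.** Then $f(x)=g(x+1)-1$, so it suffices to show that $(g,1)$ is surjective. We allow other $m$ and $c$ only so that the lemmas can be reused later. With $\gamma=m/d$, we have
$$g(1)=g(0)=0,\qquad g'(x)=cd\,x^{m-1}(x-1)^{d-m-1}(x-\gamma).\tag{1}$$
Let $G_n$ be the Galois group of $g^n-1$ over $\mathbb Q$, acting on its roots, which form level $n$ of the tree. *Siblings* are distinct vertices with the same parent.

**Lemma 1.** *If $k=v_p(c)$ is positive and prime to $d$, then $g^n-1$ is irreducible for every $n\ge1$. So $G_n$ is transitive.*

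*Proof.* Suppose $g(\beta)=\alpha$ and $v_p(\alpha)\le0$. Then $v_p(\beta)<0$, so $v_p(\alpha)=k+d\,v_p(\beta)$. By induction, each root of $g^n-1$ has valuation
$$-k(1+d+\dots+d^{n-1})/d^n.$$
This fraction is in lowest terms, so the root has degree at least $d^n$. ∎

The hypothesis of Lemma 1 holds for every $g$ we use. In particular, all the polynomials $g^n-1$ are separable.

**Lemma 2.** *Let $\ell$ be a prime with $v_\ell(c)=v_\ell(d)=0$ such that $u=g^n(\gamma)-1$ has odd $\ell$-adic valuation. Then the inertia group at $\ell$ in $G_n$ contains a transposition of two siblings.*

*Proof.* The polynomial $F=g^n-1$ is $\ell$-integral with unit leading coefficient, and $F(\gamma)=u\equiv0\pmod\ell$. Work modulo $\ell$, and let $\xi\in\overline{\mathbb F}_\ell$ be any root of $F$.

- For $0\le i<n$ we have $g^i(\xi)\ne0,1$, since otherwise $g^n(\xi)=0$.
- For $0<i<n$ we have $g^i(\xi)\ne\gamma$, since otherwise $1=g^n(\gamma)=g^i(g^n(\xi))=g^i(1)=0$.

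By (1) and the chain rule, $F'=\prod_{i=0}^{n-1}g'(g^i(x))$ is therefore $x-\gamma$ times a polynomial that vanishes at no root of $F$. So, modulo $\ell$, the root $\gamma$ is double and all other roots are simple. Inertia preserves residue classes. Hence it fixes every root of $F$ except possibly the two roots $\beta,\beta'$ that reduce to $\gamma$.

Since $F'(\gamma)=0$ in $\mathbb Q$, we can write $F(x)=u+(x-\gamma)^2R(x)$, with $R\in\mathbb Z_\ell[x]$ and $R(\gamma)$ a unit. Setting $x=\beta$ gives
$$v_\ell(\beta-\gamma)=v_\ell(u)/2\notin\mathbb Z.$$
So some element of inertia moves $\beta$, and it acts as $(\beta\ \beta')$. These two vertices are siblings. Otherwise this element would move both parents, and hence at least $2d\ge4$ vertices of level $n$. ∎

**Lemma 3.** *Let $d$ and $p$ be as in Theorem 1, and let $m=d-1$. Suppose that $v_p(c)>0$, that $v_2(c)$ is negative and odd, and that $v_r(c)=0$ for every odd prime $r\mid d$. Then for every $n\ge1$ there is a prime $\ell\nmid pd$, not a square modulo $p$, at which $u=g^n(\gamma)-1$ has odd valuation.*

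*Proof.* Since $v_p(c)>0$ and $p\nmid d$, we have $u\equiv-1\pmod p$. Let $r$ be a prime dividing $d$. Then $v_r(\gamma)<0$, and
$$v_r(x)<0\ \Longrightarrow\ v_r(g(x))=v_r(c)+d\,v_r(x)<0.$$
As $d$ is even, it follows that $v_r(u)\equiv v_r(c)\pmod2$. So $v_r(u)$ is odd for $r=2$ and even for all other $r\mid d$. Thus
$$u=\pm2\,\ell_1\cdots\ell_j\,w^2,$$
where $w\in\mathbb Q$ is a unit at $p$ and the $\ell_i$ are distinct primes not dividing $pd$. Because $p\equiv5\pmod8$, both $u$ and $\pm1$ are squares modulo $p$, while $2$ is not. Hence some $\ell_i$ is not a square modulo $p$. ∎

**Lemma 4.** *For $m=d-1$ and $c=p/2$, the group $G_n$ is transitive on ordered pairs of siblings at level $n$.*

*Proof.* Let $\alpha\in\mathbb Z_2^\times$. By Hensel's lemma,
$$\frac{g(x)-\alpha}{c}=x^{d-1}(x-1)-\frac{2\alpha}p=(x-\beta)E(x),$$
with $\beta\in\mathbb Z_2^\times$, $E\in\mathbb Z_2[x]$ and $E\equiv x^{d-1}\pmod2$. Since $\beta E(0)=2\alpha/p$, the polynomial $E$ is Eisenstein.

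Start at $\alpha=1$ and apply this $n$ times, each time replacing $\alpha$ by $\beta$. We reach a vertex $\beta\in\mathbb Q_2$ at level $n$ whose $d-1$ siblings are conjugate over $\mathbb Q_2$. So the stabilizer of $\beta$ in $G_n$ is transitive on its siblings. By Lemma 1, $G_n$ is transitive on level $n$, and the claim follows. ∎

**Proof of Theorem 1(a).** By Lemmas 2 and 3, $G_n$ contains a transposition of two siblings. By Lemma 4 and conjugation, it contains all of them.

Let $T_n$ be the tree truncated at level $n$. These transpositions generate the kernel of $\operatorname{Aut}(T_n)\to\operatorname{Aut}(T_{n-1})$, and $G_n$ maps onto $G_{n-1}$. By induction, $G_n=\operatorname{Aut}(T_n)$ for all $n$. The image of the Galois group in $\operatorname{Aut}(T)$ is closed, so it is the whole group. ∎

The last paragraph proves the following statement, which we use again.

> **(∗)** A closed subgroup of $\operatorname{Aut}(T)$ that induces every transposition of siblings on every level is all of $\operatorname{Aut}(T)$.

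## 3. Monic examples: proof of Theorem 1(b)

Take $m=d-1$ and $c=A^{d-1}$. Then $f(x)=A\,(g(1+x/A)-1)$, so again it suffices to treat $(g,1)$. For $d=2$ we have $c=p/2$, which is case (a). So assume $d\ge4$.

Lemmas 1 and 3 apply to this $c$. Since $p\equiv1\pmod 4$ and $p\equiv 1\pmod{d-1}$, quadratic reciprocity shows that every prime dividing $d-1$ is a square modulo $p$. Hence the prime $\ell$ of Lemma 3 does not divide $N$, and Lemma 2 applies. It remains only to prove the conclusion of Lemma 4.

Let $q$ be a prime dividing $d-1$, let $Q$ be the largest power of $q$ dividing $d-1$, and write $v=v_q$. Then $v(A)=-1$ and $v(c)=1-d$. For $\alpha\in\mathbb Z_q^\times$, consider the equation
$$x^{d-1}(x-1)=\alpha/c.$$
By Hensel's lemma it has one root $\beta\equiv1\pmod q$ in $\mathbb Z_q$, and its other roots $y$ have positive valuation. The equation then gives $v(\beta-1)=d-1$ and $v(y)=1$. Repeating this from $\alpha=1$, we reach a vertex $\beta\in\mathbb Q_q$ at level $n$ whose parent $\alpha$ satisfies $v(\alpha-1)>1$.

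Let $y$ be a sibling of $\beta$, and put $z=Ay$, which is a unit. The equation $g(y)=\alpha$ reads $z^{d-1}(y-1)=\alpha$. Therefore
$$z^{d-1}+1=z^{d-1}y+(1-\alpha)$$
has valuation exactly $1$. Put $\pi=z^{(d-1)/Q}+1$. Since $Q$ is a power of the odd prime $q$,
$$z^{d-1}+1=(\pi-1)^Q+1\in\pi^Q+q\pi\,\mathbb Z[\pi].$$
This forces first $v(\pi)>0$, and then $v(\pi^Q)=1$. So $Q$ divides $[\mathbb Q_q(y):\mathbb Q_q]$.

Thus $\operatorname{Gal}(\overline{\mathbb Q}_q/\mathbb Q_q)$ fixes $\beta$, and all its orbits on the siblings of $\beta$ have size divisible by $Q$. The same therefore holds for the stabilizer of $\beta$ in $G_n$. By Lemma 1, it holds for every vertex at level $n$ in place of $\beta$. Letting $q$ vary, we find that these orbits have size divisible by $d-1$, so there is only one.

Hence $G_n$ is transitive on ordered pairs of siblings and contains every transposition of siblings. Now (∗) finishes the proof. ∎

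## 4. Supplement: all degrees and all number fields

The same lemmas give a short proof of Odoni's conjecture for number fields, first proved in full by Specter [Sp].

**Theorem 2.** *For every number field $K$ and every $d\ge2$, there are infinitely many monic $f\in\mathbb Q[x]$ of degree $d$ such that $(f,0)$ is surjective over $K$.*

*Proof.* Enlarging $K$, we may assume that $K/\mathbb Q$ is Galois. Let $D$ be the absolute value of its discriminant.

Suppose that $(g,1)$ is surjective over $\mathbb Q$, and that for every $n$, Lemma 2 applies with some $\ell\nmid D$. The image of $\operatorname{Gal}(\overline{\mathbb Q}/K)$ in $G_n=\operatorname{Aut}(T_n)$ is normal and contains the inertia group at $\ell$. So it contains one transposition of siblings, and hence all of them. By (∗), the pair $(g,1)$ is surjective over $K$.

**Even $d$.** In Theorem 1(b), require also that $p\equiv1$ modulo each odd prime dividing $D$. Those primes are then squares modulo $p$. The prime $\ell$ of Lemma 3 is odd and is not a square modulo $p$, so $\ell\nmid D$.

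**Odd $d$.** Choose primes $p>q$ not dividing $dD$, with $q\equiv1\pmod4$. Put
$$m=d-2,\qquad A=d^2Dp/q,\qquad c=A^{d-1}.$$
Then $A\,(g(1+x/A)-1)=x^2(x+A)^{d-2}-A$ is monic, and Lemma 1 applies at $p$.

*One transposition.* The set $S=\{x\in4dDp\,\mathbb Z[1/q]:x\ge2\}$ satisfies $g(S)\subset S$, and it contains
$$g(\gamma)=4\,(d(d-2))^{d-2}(Dp/q)^{d-1}.$$
So $g^n(\gamma)-1=a/q^j$, where $j\ge 0$ and $a$ is a positive integer with $a\equiv-q^j\pmod{4dDp}$. In particular $a\equiv3\pmod4$, so some prime $\ell\equiv3\pmod4$ divides $a$ to odd order. This prime does not divide $dDpq$. Hence Lemma 2 applies with $\ell\nmid D$.

*All transpositions.* For this step we do use a ramified tower, as in [BJ] and [Sp]. If $v_q(\alpha)\ge0$, then exactly $m$ roots of $x^m(x-1)^2-\alpha/c$ have positive valuation, and that valuation is $(v_q(\alpha)+m+1)/m$. Choosing such a root repeatedly gives a branch $\alpha_0=1,\alpha_1,\dots$ with
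$$v_q(\alpha_n)=(m+1)(1+m+\dots+m^{n-1})/m^n.$$
This fraction is in lowest terms. Each extension $\mathbb Q_q(\alpha_i)/\mathbb Q_q(\alpha_{i-1})$ has degree at most $m$, and therefore exactly $m$. So some subgroup $H\le G_n$ fixing $\alpha_{n-1}$ has an orbit $O$ consisting of $m$ children of $\alpha_{n-1}$.

Call two vertices at level $n$ equivalent if they are equal or if their transposition lies in $G_n$. This is a $G_n$-invariant equivalence relation, and each class lies within the children of one vertex. By transitivity, the classes have a common size $s>1$ dividing $d$. Since $d$ is odd, $s\ge3$.

Only two children of $\alpha_{n-1}$ lie outside $O$, so each of the $d/s$ classes of its children meets $O$. Thus $H$ permutes these classes transitively, and they meet $O$ in equally many points. Hence $d/s$ divides $\gcd(d,d-2)=1$.

So $G_n$ contains every transposition of siblings. By (∗), the pair $(g,1)$ is surjective over $\mathbb Q$, and therefore over $K$. In both parities, there are infinitely many choices of $p$. ∎
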